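\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ko}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gm}{\mathfrak{M}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Dimension counts and symplectic involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symplectic involution $f$ of a complex projective K3 surface $X$
induces the identity on $\CH^2(X)$. This was shown by Huybrechts and
Kemeny for one of the three series of such involutions and by Voisin
in general. We give a short proof covering all three series. It
compares an upper and a lower bound for the dimension of subvarieties
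of $X^n$ along which the class $\sum([x_i]-[f(x_i)])$ is constant.
\end{abstract}
\maketitle

\subsection{}
Consider a complex projective K3 surface $X$ and a generator $\sigma$
of $H^0(X,\omega_X)$. An automorphism $f$ of $X$ is symplectic if
$f^*\sigma=\sigma$. The conjectures of Bloch and Beilinson predict
that two-forms govern zero-cycles, and in particular the following.

\begin{conjecture}\label{conj:BB}
Every symplectic automorphism of $X$ induces the identity on
$\CH^2(X)$.
\end{conjecture}

Equivalently, the map
\begin{equation}\label{eqn:delta}
\delta\colon X\to\CH^2(X),\qquad x\mapsto[x]-[f(x)],
\end{equation}
should vanish identically. Here and below, points are closed points
and Chow groups have integral coefficients. This note deals with the
case that $f$ has order two.

\subsection{}
By the work of van Geemen and Sarti \cite{vGS}, K3 surfaces with a
symplectic involution and an invariant polarization of degree $2d$
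fall into three series of moduli spaces: $\gm_{\Lambda_d}$ for $d$
odd, $\gm_{\Lambda_d}$ for $d$ even, and $\gm_{\widetilde\Lambda_d}$
for $d$ even. The index is the N\'eron--Severi lattice of the very
general member, which is either
$\Lambda_d=\langle2d\rangle\oplus E_8(-2)$ or an overlattice
$\widetilde\Lambda_d$ of index two. The main theorem of Huybrechts and
Kemeny \cite[Thm.\ 0.2]{HK} settles the conjecture for the third
series, and Voisin \cite{VoiInv} extended it to all three. Our purpose
is to give a simpler proof of their results.

\begin{theorem}\label{thm:main}
If $f$ is a symplectic involution of a complex projective K3 surface
$X$, then $f^*=\id$ on $\CH^2(X)$. In particular, this holds for all
even $d$ and all $(X,f)\in\gm_{\widetilde\Lambda_d}$.
\end{theorem}

\subsection{}
The proof in \cite{HK} deforms stable maps of genus one from special
elliptic K3 surfaces to the generic surface and then uses Roitman's
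theorem that $\CH^2(X)$ is torsion free. Voisin works on a fixed
surface. She observes that curves of genus $g$ on $X/\langle f\rangle$
move in a linear system of dimension $g$, while the Prym varieties of
their double covers have dimension $g-1$. From this she deduces that
the anti-invariant part of $\CH^2(X)$ is finite dimensional in the
sense of Roitman. She then proves that a correspondence with finite
dimensional image factors through the Albanese variety, using a
monodromy argument for the simplicity of certain abelian varieties,
and concludes with the torsion theorem. Lin \cite{Lin} gave an
alternative to this passage through finite dimensionality. It rests on
his theorem on the rational connectedness of images of rational maps
from Hilbert schemes of points, applied to Voisin's Prym fibration.

Beyond involutions, Conjecture \ref{conj:BB} was proved for
automorphisms of finite order in \cite{Huy}, for Picard number at
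least three in \cite{LYZ}, and in the remaining cases in the recent
preprint \cite{CL}. These papers use derived categories and generation
theorems for arithmetic orthogonal groups.

\subsection{}
Our proof consists of two dimension counts. If $\delta\ne0$, then a
subvariety of $X^n$ on which $\sum\delta(x_i)$ is constant has
dimension at most $n$, see Section \ref{sec:upper}. On the other hand,
invariant curves provide such a subvariety of dimension at least
$n+1$, see Section \ref{sec:lower}. Deformation theory, finite
dimensionality, monodromy, rational connectedness and the torsion
theorem play no role. For brevity we quote the classical existence of
rational curves on $X$, but Section \ref{sec:comments} shows that even
this can be avoided.

Two ideas are due to Voisin. The comparison of $g$ with $g-1$ (Lemma
\ref{lem:Prym}) comes from \cite{VoiInv}, where an ample curve with
rational components is also used to remove a point from a cycle. The
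induction in Section \ref{sec:upper} is modelled on the proof of
\cite[Thm.\ 2.1]{VoiOrb}, which concerns families of rationally
equivalent effective cycles and slices them with a Zariski dense
collection of constant cycle curves. What is added here is that in
dimension $>n$ such an induction works for an arbitrary function
vanishing on a single ample curve, and that it can be applied directly
to the zero fibre of the Abel--Prym map for large $n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Level sets in powers of a surface}\label{sec:upper}

In this section $X$ may be any smooth connected projective surface and
$\delta\colon X\to G$ any map from its set of points to an abelian
group. Define
\[
\delta_n\colon X^n\to G,\qquad
(x_1,\ldots,x_n)\mapsto\delta(x_1)+\cdots+\delta(x_n).
\]

\begin{proposition}\label{prop:upper}
Assume that $\delta$ vanishes on the support of an effective ample
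divisor $R$, but not on all of $X$. If $\delta_n$ is constant on an
irreducible closed subvariety $Z\subset X^n$, then $\dim Z\leq n$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let
$m:=\dim Z$, which we may assume to be positive, and let
\[
p\colon Z\to X\qquad\text{and}\qquad q\colon Z\to X^{n-1}
\]
be the projections to the first factor and to the remaining ones. It
is enough to find an irreducible closed subvariety $E\subset Z$ such
that
\begin{equation}\label{eqn:E}
\delta\circ p\text{ is constant on }E
\qquad\text{and}\qquad\dim q(E)\geq m-1.
\end{equation}
Indeed, $\delta_{n-1}$ is then constant on $q(E)$, and so
$m-1\leq n-1$ by induction.

If $p$ is not surjective, then $\dim p(Z)\leq1$. Let $E$ be an
irreducible component of a non-empty fibre of $p$. It has dimension at
least $m-1$ and $q$ is injective on it, so (\ref{eqn:E}) holds.

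If $p$ is surjective, choose a point $z=(x,y)\in Z$, where $x\in X$
and $y\in X^{n-1}$, with $\delta(x)\neq0$. View the fibre $q^{-1}(y)$
as a closed subset of $X$. On this set $\delta$ is constant with value
$\delta(x)\ne0$. Hence it is disjoint from the ample divisor $R$, and
therefore \emph{$q^{-1}(y)$ is finite}.

Now pick $k>0$ and a divisor $R'\in|kR|$ passing through $x$. As $p$
is surjective, $p^*R$ and $p^*R'$ are effective Cartier divisors on
$Z$. Let $E'$ be an irreducible component of $p^*R'$ containing $z$.
The restriction $q|_{E'}$ has a non-empty finite fibre, so
$\dim q(E')=\dim E'=m-1$. Let $H$ be the pull-back under $q$ of an
ample line bundle on $X^{n-1}$. By the projection formula, every
irreducible $E\subset Z$ of dimension $m-1$ satisfies
$(H^{m-1}.E)\geq0$, with strict inequality if and only if
$\dim q(E)=m-1$. Thus
\[
k\,(H^{m-1}.p^*R)=(H^{m-1}.p^*R')\geq(H^{m-1}.E')>0,
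\]
and so some component $E$ of $p^*R$ has $\dim q(E)=m-1$. Since
$\delta\circ p$ vanishes on $E$, this proves (\ref{eqn:E}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Divisors on invariant curves}\label{sec:lower}

From now on $f$ is a symplectic involution of a projective K3 surface
$X$ and $\delta$ is the map (\ref{eqn:delta}). In suitable analytic
coordinates at a fixed point, $f$ is linear of order two and
determinant one, hence equal to $-\id$. So $f$ has only finitely many
fixed points.

Let $\pi\colon X\to\bar X:=X/\langle f\rangle$ be the quotient map.
Choose a very ample line bundle $\bar L$ on the normal projective
surface $\bar X$ and put $L:=\pi^*\bar L$. By Bertini's theorem, there
is a dense open subset $U\subset|\bar L|$ whose members $\bar C_t$,
$t\in U$, are smooth and avoid the images of the fixed points. The
preimage $C_t\in|L|$ of $\bar C_t$ is an \'etale double cover of
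$\bar C_t$. In particular it is smooth, and it is connected because
$L$ is ample. Write $g$ for the genus of $\bar C_t$, and let
\[
P_t:=(\id-f_*)\,\Pic^0(C_t)\subset\Pic^0(C_t)
\]
be the Prym variety of the cover. We recall the computation from
\cite{VoiInv}.

\begin{lemma}\label{lem:Prym}
One has $\dim P_t=g-1$ and $\dim U=g$.
\end{lemma}

\begin{proof}
By the Hurwitz formula, $H^0(C_t,\omega_{C_t})$ has dimension $2g-1$.
Its invariant part is $H^0(\bar C_t,\omega_{\bar C_t})$, of dimension
$g$. Its anti-invariant part, which is the cotangent space of $P_t$,
therefore has dimension $g-1$.

Since $H^1(X,\omega_X)=0$, the residue map gives an $f$-equivariant
exact sequence
\[
0\to\CC\sigma\to H^0(X,\omega_X(C_t))\to H^0(C_t,\omega_{C_t})\to0.
\]
As $\sigma$ is invariant, the invariant part of the middle term has
dimension $g+1$. Division by $\sigma$ identifies it with the space of
invariant rational functions with polar divisor at most $C_t$, that
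is, with $H^0(\bar X,\ko(\bar C_t))$. Hence $\dim|\bar L|=g$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $n>(L.L)$ be even. Then $\delta_n$ vanishes on an irreducible
locally closed subvariety $V\subset X^n$ with $\dim V\geq n+1$.
\end{proposition}

\begin{proof}
Let $W\subset U\times X^n$ be the set of all $(t,x_1,\ldots,x_n)$ such
that the $x_i$ are pairwise distinct points of $C_t$ and the line
bundle
\[
a_t(x_1,\ldots,x_n):=\ko_{C_t}\Bigl(\sum x_i-\sum f(x_i)\Bigr)
\]
is trivial. A line bundle of degree zero on $C_t$ is trivial if and
only if it has a non-zero section, so $W$ is locally closed by
semicontinuity.

Fix $t\in U$. Any $n/2$ distinct orbits of $f$ on $C_t$ give a point
of the fibre $W_t$, and their sum is an invariant divisor $D$ of
degree $n$. The equality
\[
a_t(x_1,\ldots,x_n)=(\id-f_*)\,\ko_{C_t}\Bigl(\sum x_i-D\Bigr)
\]
shows that $a_t$ is a morphism $C_t^n\to P_t$. Thus every component of
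$a_t^{-1}(0)$ has dimension at least $n-(g-1)$, and the same holds for
its non-empty open subset $W_t$. As this is true for all $t\in U$,
\begin{equation}\label{eqn:count}
\dim W\geq g+n-(g-1)=n+1.
\end{equation}

Two distinct curves $C_t$ and $C_{t'}$, being irreducible, have at
most $(L.L)<n$ points in common. Hence the projection $W\to X^n$ is
injective, and its image is a constructible set of dimension at least
$n+1$. On this set $\delta_n$ vanishes, because linearly equivalent
divisors on $C_t$ are rationally equivalent on $X$. Take for $V$ an
irreducible locally closed subset of it of maximal dimension.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{sec:proof}

We use the theorem of Bogomolov and Mumford in the following form:
every complex projective K3 surface contains an effective ample
divisor $R$ whose irreducible components are (possibly singular)
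rational curves. See \cite[Appendix]{MM} or \cite[Thm.\ 1.1]{LL}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The divisor $R+f(R)$ is ample, hence connected, and its components are
rational. So all its points have the same class in $\CH^2(X)$, and
$\delta$ vanishes on $R$.

Let $Z\subset X^n$ be the closure of the variety $V$ in Proposition
\ref{prop:lower}. Then $\delta_n$ vanishes on $Z$ by the usual
specialization argument. Namely, any point of $Z$ lies in the image of
a morphism $\varphi=(\varphi_1,\ldots,\varphi_n)\colon T\to Z$ from a
smooth connected projective curve with $\varphi^{-1}(V)\ne\emptyset$.
The map $\delta_n\circ\varphi$ is induced by the homomorphism
\[
\sum(\id-f_*)\circ\varphi_{i*}\colon\Pic(T)\to\CH^2(X),
\]
which is zero because the points of the dense open set
$\varphi^{-1}(V)$ generate $\Pic(T)$.

Since $\dim Z>n$, Proposition \ref{prop:upper} forces $\delta$ to
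vanish on all of $X$. Thus $f^*[x]=[f(x)]=[x]$ for every $x\in X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further comments}\label{sec:comments}

The rational curves in Section \ref{sec:proof} can be traded for a
standard argument with correspondences. Let
$i\colon R\hookrightarrow X$ be any smooth ample curve and put
$j:=(\id-f_*)\circ i_*\colon\Pic(R)\to\CH^2(X)$. The map $\delta$,
taken with values in $G=\mathrm{Coker}(j)$, vanishes on $R$ by
definition. Proposition \ref{prop:upper}, applied to the same $Z$ as
before, shows that $\delta(x)\in\mathrm{Im}(j)$ for all $x$. The pairs
$(x,M)\in X\times\Pic(R)$ with $\delta(x)=j(M)$ form a countable union
of projective varieties, as does any locus defined by rational
equivalence in a projective family of zero-cycles, cf.\
\cite[Lem.\ 10.7]{VoiBook}. One of these varieties dominates $X$, and
so contains a surface of finite degree $e>0$ over $X$. Tensoring the
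$e$ line bundles over a general point defines a rational map from $X$
to a component of $\Pic(R)$, which is constant since
$H^0(X,\Omega^1_X)=0$. Hence $e\delta$ is constant on a dense open
set, and the points of this set generate $\CH^2(X)$. It follows that
$e(\id-f_*)$ annihilates the degree zero part $\CH^2(X)_0$. This group
is generated by images of Jacobians and is thus divisible, so
$\id-f_*$ annihilates it as well. In other words, $\delta$ is
constant. Finally, $f$ has a fixed point, its holomorphic Lefschetz
number being $2$, and so $\delta=0$.

Neither dimension count has room to spare. The bound in Proposition
\ref{prop:upper} is attained by the components of $R^n$. For an
Enriques involution, which sends $\sigma$ to $-\sigma$, the proof of
Lemma \ref{lem:Prym} gives $\dim U=g-1$, and (\ref{eqn:count}) only
yields $\dim W\geq n$.

For a symplectic automorphism of prime order $\ell>2$, the Prym
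variety has dimension $(\ell-1)(g-1)$, which is at least $g$ because
$g\geq2$. This is the obstruction to extending Voisin's method that
was pointed out in \cite{Huy}, and it affects our argument in the same
way. For these automorphisms we refer to \cite[Sec.\ 5]{HK} and
\cite{Huy}.

\begin{thebibliography}{99}

\bibitem{CL} Z.\ Chen, Z.\ Li,
\emph{Bloch's conjecture for (anti-)symplectic automorphisms of K3
surfaces}, arXiv:2610.39368.

\bibitem{vGS} B.\ van Geemen, A.\ Sarti,
\emph{Nikulin involutions on K3 surfaces},
Math.\ Z.\ 255 (2007), 731--753.

\bibitem{Huy} D.\ Huybrechts,
\emph{Symplectic automorphisms of K3 surfaces of arbitrary finite
order}, Math.\ Res.\ Lett.\ 19 (2012), 947--951.

\bibitem{HK} D.\ Huybrechts, M.\ Kemeny,
\emph{Stable maps and Chow groups},
Doc.\ Math.\ 18 (2013), 507--517.

\bibitem{LL} J.\ Li, C.\ Liedtke,
\emph{Rational curves on K3 surfaces},
Invent.\ Math.\ 188 (2012), 713--727.

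\bibitem{LYZ} Z.\ Li, X.\ Yu, R.\ Zhang,
\emph{Bloch's conjecture for (anti-)autoequivalences on K3 surfaces},
arXiv:2305.10078.

\bibitem{Lin} H.-Y.\ Lin,
\emph{Rational maps from punctual Hilbert schemes of K3 surfaces},
arXiv:1311.0743.

\bibitem{MM} S.\ Mori, S.\ Mukai,
\emph{The uniruledness of the moduli space of curves of genus 11},
in: Algebraic Geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math.\
1016, Springer (1983), 334--353.

\bibitem{VoiBook} C.\ Voisin,
\emph{Hodge theory and complex algebraic geometry II},
Cambridge Stud.\ Adv.\ Math.\ 77, Cambridge Univ.\ Press (2003).

\bibitem{VoiInv} C.\ Voisin,
\emph{Symplectic involutions of K3 surfaces act trivially on $\CH_0$},
Doc.\ Math.\ 17 (2012), 851--860.

\bibitem{VoiOrb} C.\ Voisin,
\emph{Rational equivalence of $0$-cycles on K3 surfaces and
conjectures of Huybrechts and O'Grady}, arXiv:1208.0916.

\end{thebibliography}

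\end{document}
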